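\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\Bulk}{\mathrm{Bulk}}
\newcommand{\Edge}{\mathrm{Edge}}
\newcommand{\AII}{\mathrm{AII}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
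\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Bulk-edge correspondence without a gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a bulk-edge correspondence for two-dimensional periodic systems of type A and type AII without assuming a gap of any kind. The integral of the Berry curvature over the Fermi sea equals a weighted count of edge states plus the winding of the reflection matrix along the Fermi curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the Fermi level of a two-dimensional crystal lies in a gap, the Chern number of the occupied states can be read off at an edge, as the signed number of edge states at that level. The aim of this paper is to remove the gap from this statement. We treat periodic systems of type A and type AII in which the Fermi level may cut through any number of bands, and the bands may cross or touch in any way.

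For insulators the correspondence goes back to Y.~Hatsugai \cite{Hat}. G.~M.~Graf and M.~Porta \cite{GP} proved it for type AII, and S.~Hayashi \cite{Hay}, whose setting we take over, derived both types from the cobordism invariance of the index. It is known for disordered systems \cite{KRS,EG}, in all dimensions and symmetry classes \cite{Ku}, and for curved edges \cite{DSZ,MS}. The spectral gap was weakened to a mobility gap by Elgart--Graf--Schenker \cite{EGS} for type A and by Bols--Schenker--Shapiro \cite{BSS} for type AII; see also Becker--Yang \cite{BY}. In all of these theorems the bulk is insulating at the Fermi level.

In a metal the Chern number is replaced by the integral of the Berry curvature over the Fermi sea. This is the intrinsic anomalous Hall conductivity, and it is not quantized. F.~D.~M.~Haldane \cite{Hal1} showed that modulo integers it is the Berry phase of the Fermi curve, and he argued that surface states are needed to fix the quantized part \cite{Hal2}. The signed number of edge states, however, now depends on the boundary condition (Example~\ref{ex:square}).

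Three rigorous results come close to this problem. Graf--Porta's second proof in \cite{GP} compares the winding of a reflection amplitude with the Chern number and, through Levinson's theorem, with the edge states; see also \cite{GJT}. It concerns an isolated band with non-degenerate extrema. Schulz-Baldes--Stoiber \cite{SBS} relate the weak invariants of chiral semimetals to flat edge bands, assuming a pseudogap. Cornean--Moscolari--Teufel \cite{CMT} identify the bulk magnetization with the total edge current. Their identity allows disorder and needs no gap, but they deduce an equality of indices from it under a gap condition.

Our result for type A (Theorem~\ref{main}) is the equality of real numbers
\begin{equation}\label{intro}
\frac1{2\pi}\int_{\T^2}\Omega_\mu\,dk\,dt
=\sum_{t}m(\mu,t)\sgn v(\mu,t)+\frac1{2\pi}\int_\T\tr\bigl(iS^{-1}\nabla_tS\bigr)\,dt .
\end{equation}
Here $\Omega_\mu$ is the Berry curvature of the states below the Fermi level $\mu$, $t$ is the momentum along the edge, $S$ is the reflection matrix at energy $\mu$, and $\nabla$ is the Berry connection on the Fermi curve. The sum counts the modes which travel along the edge, with the sign of their velocity $v$. An edge state has weight $m=1$, and a bulk wave at grazing incidence has weight $-1/4$ in the generic case. For every Hamiltonian and boundary condition of finite range, \eqref{intro} holds for all but finitely many $\mu$. It holds for every $\mu$ if the right side is read as a limit from below, and this limit cannot be avoided. Exponentially decaying hopping is also covered, apart from one degenerate situation in which the sum can have infinitely many terms. Theorem~\ref{mainAII} is the counterpart for type AII. In a gap, the two theorems reduce to those of \cite{Hay}. We do not treat non-periodic systems, although an arbitrarily rough edge on a cylinder is allowed.

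The proof passes through a third quantity, the charge $Q(\mu,t)$ accumulated at the edge. We express $Q$ modulo integers by the reflection phase and the Berry phase of the partly filled bands (Proposition~\ref{sumrule}). This combines Friedel's sum rule \cite{Fr} with the surface charge theorem of Vanderbilt--King-Smith \cite{VK}, and it determines the derivative of $Q$ in $t$. We then show that the jumps of $Q$ are, up to sign, the terms of the sum in \eqref{intro}. Fractional weights of this kind are familiar as threshold corrections in Levinson's theorem; see \cite{APRR,NPR} for lattice models. Since $Q$ is periodic in $t$, its continuous variation cancels its jumps, as in the theory of charge pumps \cite{Th}.

\section{Preliminaries}\label{sec:2}

This section concerns operators in one dimension. Let $V$ be a finite dimensional Hermitian space and $\T=\R/2\pi\Z$. Inner products are linear in the second variable.

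\subsection{Half-line operators}
We identify a smooth matrix function $F$ on $\T$ with the operator on $\ell^2(\Z;V)$ whose kernel is $F(x,y)=\frac1{2\pi}\int e^{ik(x-y)}F(k)\,dk$. Let $\Pi$ be the projection onto $\ell^2:=\ell^2(\Z_{\ge0};V)$, and put $\ell^2_\delta:=e^{\delta x}\ell^2$. An operator is \emph{localized} if its kernel is $O(e^{-c(|x|+|y|)})$ for some $c>0$. A \emph{half-line operator} is an operator
\[
H^\#=\Pi H\Pi+B\quad\text{on }\ell^2,
\]
where $H(k)$ is Hermitian and real analytic and $B$ is self-adjoint and localized. Write $G=(H-z)^{-1}$ and $G^\#=(H^\#-z)^{-1}$. The operator $D:=H^\#\Pi-\Pi H$ is localized, and
\begin{equation}\label{resolvent}
G^\#-\Pi G\Pi=-G^\#DG\Pi .
\end{equation}
If $A-\Pi F\Pi$ is trace class, then $F$ is determined by $A$, and we set
\[
\Tr^\#A:=\Tr(A-\Pi F\Pi)+\tfrac12\tr F(0,0).
\]
The last term serves only to simplify later formulas.

\subsection{Solutions at a fixed energy}\label{sec:2.2}
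Fix a real energy $E$ which is not an eigenvalue of the operator $H$, so that $\det(H(k)-E)\not\equiv0$. We normalize $E=0$. By Rellich's theorem \cite[Ch.~II, \S6]{Ka}, $H(k)$ has an analytic orthonormal eigenbasis near each real zero of $\det H$. Let $a$ run over the eigenvalue branches which vanish at these zeros, listed with multiplicity, and let $n_a$ be the order of vanishing. Choose an analytic coordinate $k=k_a(\xi)$ with $k_a'>0$ in which the eigenvalue is $s_a\xi^{n_a}$, $s_a=\pm1$, and let $u_a(\xi)$ be the eigenvector. For small complex $\xi$, the Bloch wave
\[
e_a(\xi)_x:=k_a'(\xi)^{1/2}e^{ik_a(\xi)x}u_a(\xi)
\]
satisfies $He_a(\xi)=s_a\xi^{n_a}e_a(\xi)$. For $\im\xi>0>\im\xi'$ we have
\begin{equation}\label{gram}
\begin{split}
\langle \Pi e_{a'}(\bar\xi'),\Pi e_a(\xi)\rangle
&=\frac{(k_{a'}'(\xi')k_a'(\xi))^{1/2}\langle u_{a'}(\bar\xi'),u_a(\xi)\rangle}{1-e^{i(k_a(\xi)-k_{a'}(\xi'))}}\\
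&=\frac{i\delta_{aa'}}{\xi-\xi'}+K_{a'a}(\xi',\xi).
\end{split}
\end{equation}
The function $K$ is holomorphic near $(0,0)$, because for $a\ne a'$ the numerator vanishes wherever the denominator does. For real $\xi$, Taylor expansion gives
\begin{equation}\label{diag}
K_{aa}(\xi,\xi)=i\langle u_a,\partial_\xi u_a\rangle+\tfrac12k_a'(\xi).
\end{equation}

Let $\A$ be the vector space with basis $b_{a,h}$, $0\le h<n_a$. Sorting the Taylor series of $e_a$ by exponents modulo $n_a$ defines a holomorphic family of linear maps $\phi(z)$, from $\A$ to solutions of $(H-z)\varphi=0$, such that
\[
e_a(\xi)=\phi(s_a\xi^{n_a})\sum_h\xi^hb_{a,h}.
\]
The \emph{current form} on $\A$ is $J(\alpha',\alpha):=i\langle\phi(0)\alpha',[H,\Pi]\phi(0)\alpha\rangle$. Multiplying \eqref{gram} by $i(s_{a'}\xi'^{\,n_{a'}}-s_a\xi^{n_a})$ and comparing Taylor coefficients, we find
\begin{equation}\label{current}
J(b_{a',h'},b_{a,h})=s_a\,\delta_{aa'}\,\delta_{h+h',\,n_a-1}.
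\end{equation}
In particular $J$ is non-degenerate and $\phi(0)$ is injective.

\begin{lemma}\label{asym}
Let $\delta>0$ be small, and then let $|z|$ be small. The operator $H^\#-z$ on $\ell^2_\delta$ is Fredholm of index $\frac12\dim\A$. Every $\psi$ in its kernel has the form
\[
\psi=\Pi\phi(z)\alpha+\rho,\qquad\alpha\in\A,\quad\rho\in\ell^2_{-\delta},
\]
where $\alpha$ and $\rho$ are obtained from $\psi$ by bounded operators which are holomorphic in $z$. For $z=0$ we have $\alpha=0$ if and only if $\psi\in\ell^2$, and the vectors $\alpha$ form a $J$-isotropic subspace $L\subset\A$ of dimension $\frac12\dim\A$.
\end{lemma}

\begin{proof}
Take $\delta$ small compared with the decay rates of $H$ and $D$, and such that the zeros of $\det H$ with $|\im k|\le\delta$ are real. There are $\dim\A$ of them. The kernels
\begin{equation}\label{Gpm}
G_\pm(x,y):=\frac1{2\pi}\int_{\im k=\pm\delta}e^{ik(x-y)}(H(k)-z)^{-1}dk=O(e^{\mp\delta(x-y)})
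\end{equation}
invert $H-z$ on $e^{\mp\delta x}\ell^2(\Z;V)$. Extend $\psi$ by zero. Then $g:=(H-z)\psi=-D^*\psi$ decays exponentially and $\psi=G_-g$. Put $\rho=\Pi G_+g$. By Cauchy's theorem,
\[
(G_--G_+)g=\frac1{2\pi}\sum_a\oint\frac{e_a(\xi)\langle e_a(\bar\xi),g\rangle}{s_a\xi^{n_a}-z}\,d\xi .
\]
The first factor $e_a(\xi)$ may be replaced by $\phi(z)\sum_h\xi^hb_{a,h}$, since the difference is divisible by the denominator. This defines $\alpha$. The sequence $\phi(0)\alpha$ is an exponential polynomial with real frequencies, so it is square summable on a half-line only if $\alpha=0$.

On $\ell^2_{\pm\delta}$ the operator $H^\#$ is conjugate to a compact perturbation of the Toeplitz operator with symbol $H(k\mp i\delta)$. The index of such an operator is given by the winding number of the determinant of its symbol \cite{BS}. So the two indices differ by $\dim\A$, and the one on the larger space is the larger. The two operators are adjoint to each other. Hence the index on $\ell^2_\delta$ is $\frac12\dim\A$, and it equals the difference of the dimensions of the two kernels, which is $\dim L$.

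Finally let $\psi,\psi'$ be solutions for $z=0$, and let $\Pi_M$ project onto $x\ge M$. Then $i\langle\psi',[H^\#,\Pi_M]\psi\rangle=0$, because $1-\Pi_M$ has finite support in the half-line. For the same reason $J$ is unchanged if $\Pi$ is replaced by $\Pi_M$. Letting $M\to\infty$ gives $J(\alpha',\alpha)=0$.
\end{proof}

\begin{definition}\label{regular1}
A \emph{Fermi point} is a $k\in\T$ with $E\in\sigma(H(k))$. The energy $E$ is \emph{regular} if it is not an eigenvalue of $H^\#$ and if, near each Fermi point, the eigenvalues close to $E$ all coincide with one function $\lambda(k)$ with $\partial_k\lambda\ne0$. Let $\F_\pm$ be the external direct sum of the spaces $\Ker(H(k)-E)$ over the Fermi points with $\pm\partial_k\lambda>0$.
\end{definition}

At a regular energy all $n_a$ equal $1$. Thus $\A=\F_-\oplus\F_+$ and $J(\alpha,\alpha)=|\alpha_+|^2-|\alpha_-|^2$. By Lemma~\ref{asym}, $L$ is the graph of a unitary map
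\[
S\colon\F_-\to\F_+ ,
\]
the \emph{reflection matrix}. Moreover $H^\#-E$ is injective on $\ell^2_{-\delta}$ and hence onto on $\ell^2_\delta$. It follows that nearby energies are regular, and that the solutions, their remainders $\rho$ and $S$ depend smoothly on $E$.

\subsection{The weighted multiplicity}
We return to arbitrary $n_a$. Define $\w\colon\A\to\A$ by
\[
\w\,b_{a,h}=\Bigl(\frac{2h+1}{2n_a}-\frac12\Bigr)b_{a,h}.
\]
Its eigenvalues, called weights, lie in $(-\frac12,\frac12)$. Note that $\phi(0)b_{a,h}$ grows like $x^h$. Let $L^0$ be the span of the components of highest weight of the vectors in $L$, so that $L^0=\lim_{\epsilon\downarrow0}\epsilon^{-\w}L$. This space is $\w$-invariant. It is isotropic, because $\epsilon^{-\w}$ preserves $J$ by \eqref{current}.

\begin{definition}\label{mult}
The \emph{weighted multiplicity} of $E$ is
\[
m(E):=\dim\Ker(H^\#-E)-\tr(\w|_{L^0}),
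\]
where the kernel is taken in $\ell^2$.
\end{definition}

\begin{example}
If all $n_a$ equal $1$, then $m(E)$ is the ordinary multiplicity. Suppose that $n_a\le2$, with $g$ branches of order $2$. These are the grazing waves. Let $g_0$ be the dimension of the part of $L^0$ of weight $-\frac14$; it counts the solutions asymptotic to a combination of grazing waves, that is, the threshold resonances. The part of weight $\frac14$ has dimension $g-g_0$, so
\[
m(E)=\dim\Ker(H^\#-E)+\tfrac12g_0-\tfrac14g .
\]
\end{example}

We also need $m(E)$ for a flat band. Suppose that $H$ is a trigonometric polynomial, $B$ has finite support, and $\det(H(k)-E)\equiv0$. Over the principal ideal domain $\C[e^{\pm ik}]$, the kernel of $H-E$ is a free direct summand. A basis of it is a matrix $C(k)$ which has full rank for all $k$. We may take $C$ to be a polynomial in $e^{-ik}$ divisible by a high power of $e^{-ik}$. By the matrix Fej\'er--Riesz theorem, $C^*C=A^*A$ for a polynomial $A$ in $e^{-ik}$ which is invertible on the closed unit disc. Put $C_1=CA^{-1}$. Then $R:=C_1\Pi C_1^*$ is the projection onto a subspace of $\Ker(H^\#-E)$, and $R-\Pi C_1C_1^*\Pi$ is localized. So $H^\#+R$ is a half-line operator without a flat band at $E$, and we define
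\begin{equation}\label{flat}
m(E):=\Tr^\#R+m_{H^\#+R}(E)\in\R .
\end{equation}
Proposition~\ref{atom} below shows that $m(E)$ does not depend on any of the choices made.

\section{Setup}\label{sec:3}

Let $H(k,t)$ be a real analytic function on $\T^2$ with values in the Hermitian operators on $V$. Equivalently, we consider a periodic tight-binding model on $\Z^2$ with exponentially decaying hopping. For fixed $t$, the \emph{bulk Hamiltonian} $H(t)$ is the operator on $\ell^2(\Z;V)$ with symbol $H(\cdot,t)$. The \emph{edge Hamiltonian} is
\[
H^\#(t)=\Pi H(t)\Pi+B(t).
\]
Here $B(t)$ is self-adjoint, and its kernel is holomorphic and uniformly localized for $t$ in a complex neighborhood of $\T$. The Dirichlet condition of \cite{Hay} is $B=0$. We say that the system has \emph{finite range} if $H$ is a trigonometric polynomial in $k$ and the kernel of $B(t)$ is supported in a fixed finite set.

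Let $Z$ be the set of energies which are eigenvalues of $H(t)$ for some $t$. For a system of finite range we call every real energy \emph{admissible}. Otherwise the admissible energies are those outside $Z$. The following takes the place of the gap condition.

\begin{assumption}\label{ass}
The Fermi level $\mu$ is a limit from below of admissible energies.
\end{assumption}

For finite range this is no restriction. In general $Z$ is the projection of a compact real analytic set, and so a finite union of points and closed intervals. An interval occurs only if some band, on an interval of $t$, is independent of $k$ and not constant in $t$. Unless there is such a band, every $\mu$ satisfies Assumption~\ref{ass}.

A point $(E,t)$ is \emph{regular} if $E$ is regular for $H^\#(t)$ and the coincidence of eigenvalues in Definition~\ref{regular1} persists in a neighborhood in $\T^2$. The regular points form an open set. On it the data of Sect.~\ref{sec:2.2} can be chosen analytic in $t$, so $\F_\pm$ are smooth vector bundles and $S$ is smooth. At fixed $E$, let $\nabla_t$ be the \emph{Berry connection} on $\F_\pm$: differentiate along the Fermi curve and project back onto the eigenspace. We put $\nabla_tS=\nabla_t\circ S-S\circ\nabla_t$, and write $m(E,t)$ for the weighted multiplicity of $H^\#(t)$. It vanishes at regular points.

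\section{Bulk index, edge index and the bulk-edge correspondence}\label{sec:4}

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $H(k,t)$. On the open set $\{\lambda_j<\lambda_{j+1}\}$, let $P_j$ be the spectral projection for the first $j$ of them, and put $\Omega^{(j)}=i\tr(P_j[\partial_kP_j,\partial_tP_j])$. The Berry curvature $\Omega_\mu$ of the Fermi sea equals $\Omega^{(j)}$ where $\lambda_j<\mu\le\lambda_{j+1}$. It is zero where all or none of the eigenvalues lie below $\mu$.

\begin{definition}[Bulk index]
\[
\I_\Bulk(\mu):=\frac1{2\pi}\int_{\T^2}\Omega_\mu\,dk\,dt .
\]
\end{definition}

\begin{lemma}\label{integrable}
The integral converges absolutely, and $\I_\Bulk$ is left continuous.
\end{lemma}

\begin{proof}
The form $\Omega^{(j)}dk\wedge dt$ is a combination, with bounded coefficients, of forms $df\wedge dg$, where $f$ and $g$ are real or imaginary parts of entries of $P_j$. The map $(f,g)$ has a bounded subanalytic graph, so the number of connected components of its fibers is uniformly bounded \cite{BM}. By the area formula, $\int|df\wedge dg|<\infty$. Left continuity follows by dominated convergence.
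\end{proof}

\begin{definition}[Edge index]\label{edge}
The edge index is defined at an admissible energy $\mu$ if the following hold.
\begin{enumerate}
\item The point $(\mu,t)$ is regular for all but finitely many $t$.
\item Near each point $(\mu,t_1)$ with $m(\mu,t_1)\ne0$, the set $\{m\ne0\}$ is an analytic curve $E=\omega(t)$ whose velocity $v(\mu,t_1):=\omega'(t_1)$ is not zero.
\item The function $t\mapsto\tr(iS^{-1}\nabla_tS)$ at energy $\mu$ is integrable.
\end{enumerate}
In this case we put
\[
\I_\Edge(\mu):=\sum_{t:\,m(\mu,t)\ne0}m(\mu,t)\sgn v(\mu,t)+\frac1{2\pi}\int_\T\tr\bigl(iS^{-1}\nabla_tS\bigr)\,dt .
\]
\end{definition}

Since $i\nabla_t$ represents the position along the edge, the Hermitian operator $iS^{-1}\nabla_tS$ may be interpreted as the lateral (Goos--H\"anchen) displacement of a reflected electron.

\begin{theorem}[Bulk-edge correspondence without a gap, type A]\label{main}
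There is a set $\Ex\subset\R$ without admissible accumulation points, and finite if the system has finite range, such that for every admissible $\mu\notin\Ex$ the edge index is defined and
\[
\I_\Bulk(\mu)=\I_\Edge(\mu).
\]
For every $\mu$ which satisfies Assumption~\ref{ass}, and so for every real $\mu$ if the system has finite range,
\[
\I_\Bulk(\mu)=\lim_{E\uparrow\mu}\I_\Edge(E),
\]
where $E$ runs through the admissible energies outside $\Ex$.
\end{theorem}

\begin{remark}
In a spectral gap $\F_\pm=0$ and $m$ is the ordinary multiplicity. The edge index is then the spectral flow, and the bulk index is the Chern number. Both are stable under small uniform perturbations. Approximating by trigonometric polynomials, we recover the type A theorem of \cite{Hay} for summable hopping, up to the sign conventions used there.
\end{remark}

\begin{example}\label{ex:square}
Let $H=-2\cos k-2\cos t$ and $-4<\mu<0$, and let $B(t)$ be a potential $g(t)$ at the site $0$. The bulk index is zero. The Fermi points are $\pm k(t)$ for $t$ in an interval $(-t_F,t_F)$, and
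\[
S=-\frac{g+e^{ik}}{g+e^{-ik}} .
\]
For $g=0$ there are no edge states, $S$ does not wind, and the two grazing waves at $\pm t_F$ cancel. Now let $g=-2\sin t$ and $\mu=-2$. The edge band $g+g^{-1}-2\cos t$, which exists where $|g|>1$, crosses $\mu$ with total sign $+1$. The integral in Definition~\ref{edge} contributes $-\frac1\pi[\arg(g+e^{ik})]_{-t_F}^{t_F}=-1$, so the edge index is again zero.
\end{example}

\begin{remark}\label{sharp}
The restrictions in Theorem~\ref{main} cannot simply be dropped.

(1) Let $H=\sin k\,\sigma_1+\sin t\,\sigma_2+(2-\cos k-\cos t)\sigma_3$, which has a single Dirac point at $\mu=0$. Then $\I_\Bulk(0)=\pm\frac12$, while the expression in Definition~\ref{edge} can only be an integer at this energy. So $\Ex$ need not be empty.

(2) Let $H=P(k)+2\cos t$ and $B=0$, where $P$ is an analytic projection which is not rational in $e^{ik}$. By Kronecker's theorem the compact operator $\Pi P\Pi-(\Pi P\Pi)^2$ has infinite rank. Thus $\Pi P\Pi$ has infinitely many eigenvalues in $(0,1)$, and there are infinitely many edge states at every $\mu\in[-1,2]$. This is the situation excluded by Assumption~\ref{ass}.

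(3) Let $H=f(k)+2\cos t$, where $f$ is $C^\infty$ and has infinitely many critical values. Then there are infinitely many grazing waves for all $\mu$ in an interval. This is why we assume analyticity.
\end{remark}

\begin{remark}
Because degenerate bands are allowed, the theorem applies to other geometries.

(1) An edge of any period $M$ is covered by replacing $V$ with $V^M$. Equivalently, one may take a cylinder of circumference $M$ with an arbitrarily rough edge, and let $t$ be the magnetic flux through it. The Bloch vectors become $M^{-1/2}(e^{ity}u)_{0\le y<M}$. This changes the Berry connection by a constant multiple of $dt$ and leaves the bulk index unchanged.

(2) An interface between two crystals $H_\pm$ folds to a half-line operator with symbol $H_+(k,t)\oplus H_-(-k,t)$. Then $S$ is the full scattering matrix of the interface, and the edge index equals the difference of the two bulk indices.

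(3) For a crystal of finite range in dimension three or more, such as a Weyl metal, the theorem applies to each two-dimensional slice of the Brillouin torus.
\end{remark}

\section{The boundary charge}\label{sec:5}

In this section $H^\#$ is a single half-line operator. By \eqref{resolvent}, the trace norm of $G^\#-\Pi G\Pi$ is $O(|\im z|^{-2})$. The Helffer--Sj\"ostrand formula then shows that $f(H^\#)-\Pi f(H)\Pi$ is trace class for smooth $f$, and that $f\mapsto\Tr^\#f(H^\#)$ is a real distribution with compact support.

\begin{definition}
The \emph{boundary charge} $Q(E)$ is the primitive of this distribution which vanishes near $-\infty$. We also put $\tau(z):=\Tr^\#G^\#(z)$.
\end{definition}

By Stieltjes inversion we have, in the sense of distributions,
\begin{equation}\label{stieltjes}
Q(E)=\frac1\pi\im\int_{E_-}^{E+i0}\tau(z)\,dz ,
\end{equation}
where $E_-$ lies below the spectrum and the path runs in the upper half-plane.

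\begin{proposition}\label{atom}
Whenever $m(E)$ is defined, $m(E)=\lim_{\epsilon\downarrow0}(-i\epsilon)\,\tau(E+i\epsilon)$.
\end{proposition}

\begin{proof}
Let $E=0$ and $z=i\epsilon$. Suppose that $R$ is the projection onto a subspace of $\Ker H^\#$ and that $H^\#+R$ is a half-line operator. Passing to $H^\#+R$ subtracts $(-z^{-1}-(1-z)^{-1})\Tr^\#R$ from $\tau$. By \eqref{flat} we may therefore assume $\det H\not\equiv0$. Next let $R$ be the projection onto $\Ker H^\#$, which is localized by Lemma~\ref{asym}. The solutions of $(H^\#+R)\psi=0$ are those of $H^\#\psi=0$ with $R\psi=0$, so $L$ does not change. Thus we may also assume $\Ker H^\#=0$.

Now $H^\#-z$ is onto on $\ell^2_\delta$, and its kernel depends holomorphically on $z$. The map $\psi\mapsto\alpha$ takes the kernel onto a subspace $L(z)=L+O(z)$ of $\A$, and its inverse is uniformly bounded.

Let $j$ run over the pairs $(a,\xi_j)$ with $s_a\xi_j^{n_a}=z$, and write $j\in\Lambda_\pm$ if $\pm\im\xi_j>0$. Put
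\[
e_j=e_a(\xi_j),\qquad\tilde e_j=e_a(\bar\xi_j),\qquad v_j=n_az/\xi_j,\qquad\alpha_j=\sum_h\xi_j^hb_{a,h}.
\]
The $\alpha_j$ form a basis of $\A$, and $\phi(z)\alpha_j=e_j$. The vectors $\hat\alpha_j=|v_j|^{-1/2}\epsilon^{-\w}\alpha_j$ do not depend on $\epsilon$. Within one branch, \eqref{current} gives $J(\alpha_{j'},\alpha_j)=2i\epsilon/(\xi_j-\bar\xi_{j'})$. For $j,j'\in\Lambda_+$ this is $2\epsilon$ times the Gram matrix of the functions $e^{i\xi_jx}$ in $L^2(0,\infty)$. So $J$ is positive definite on the span of the $\hat\alpha_j$ with $j\in\Lambda_+$, and in the same way it is negative definite for $\Lambda_-$. Hence both spans are complements of $L^0$.

Any two weights differ by less than $1$, so $\epsilon^{-\w}L(z)\to L^0$. Therefore $L(z)$ has a basis
\begin{equation}\label{rjl}
\alpha_l+\sum_{j\in\Lambda_+}r_{jl}\alpha_j\quad(l\in\Lambda_-),\qquad r_{jl}=O\bigl(|v_l/v_j|^{1/2}\bigr).
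\end{equation}
Let $\pi_z$ be the projection onto $L(z)$ which kills the $\alpha_j$ with $j\in\Lambda_+$. Then $\epsilon^{-\w}\pi_z\epsilon^{\w}$ converges to a projection onto the $\w$-invariant space $L^0$, so that
\begin{equation}\label{limit}
\tr(\w\pi_z)\to\tr(\w|_{L^0})=-m(0).
\end{equation}
We have $b_{a,h}=n_a^{-1}\sum_l\xi_l^{-h}\alpha_l$, where $l$ runs over all roots of the branch $a$. Also $\sum_{h<n}h\zeta^h=n/(\zeta-1)$ for $\zeta^n=1\ne\zeta$. Thus the matrix of $\w$ in the basis $(\alpha_j)$ has zero diagonal, and its other entries within a branch are $\w_{lj}=\xi_l/(n_a(\xi_j-\xi_l))$. It follows that
\begin{equation}\label{wpi}
\tr(\w\pi_z)=\sum r_{jl}\,\frac{\xi_l}{n_a(\xi_j-\xi_l)},
\end{equation}
where the sum is over $j\in\Lambda_+$ and $l\in\Lambda_-$ in the same branch.

We turn to $\tau$. By residues, $G=G_--i\sum_{l\in\Lambda_-}v_l^{-1}e_l\langle\tilde e_l,\cdot\rangle$. As $\epsilon\to0$, the operators $zG$ and $zG^\#$ tend to zero strongly, and $DG_-\Pi$ converges in trace norm. So \eqref{resolvent} gives
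\[
z\tau(z)=iz\sum_{l\in\Lambda_-}v_l^{-1}\langle\Pi\tilde e_l,G^\#De_l\rangle+o(1).
\]
Since $De_l=(H^\#-z)\Pi e_l$, the sequence $\Pi e_l-G^\#De_l$ is a solution in $\ell^2_\delta$ which differs from $\Pi e_l$ by an element of $\ell^2$. Its vector $\alpha$ is therefore the one in \eqref{rjl}, and
\[
-G^\#De_l=\sum_{j\in\Lambda_+}r_{jl}\Pi e_j+\rho_l,\qquad\|\rho_l\|_{\ell^2_{-\delta}}=O\Bigl(1+\sum_j|r_{jl}|\Bigr).
\]
Both $z/v_l$ and $zr_{jl}/v_l=O(|\xi_j\xi_l|^{1/2})$ tend to zero. Hence $\rho_l$ and the term $K$ in \eqref{gram} contribute $o(1)$ to $z\tau(z)$. The singular term in \eqref{gram} contributes the right side of \eqref{wpi}. Now \eqref{limit} finishes the proof.
\end{proof}

Next we compute $Q$ at a regular energy $E$. Let $P(k)$ be the spectral projection of $H(k)$ for $(-\infty,E)$.

\begin{definition}\label{frame}
A \emph{frame} $u$ consists of smooth \emph{arcs} $u_c\colon[k_c^-,k_c^+]\to V$, $1\le c\le n$, defined on intervals of $\R$, and smooth \emph{loops} $u_c\colon\T\to V$, $n<c\le n+r$, with two properties.
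\begin{enumerate}
\item If $k\in\T$ is not a Fermi point, the values of the $u_c$ at all points over $k$ form an orthonormal basis of $\Ran P(k)$.
\item Each end of an arc is a Fermi point, and near it $u_c$ is an eigenvector for the band which crosses $E$.
\end{enumerate}
The vectors $u_c(k_c^\pm)$ are then orthonormal bases of $\F_\pm$. Let $S_u$ be the matrix of $S$ in these bases, and put
\[
\beta(u):=\frac1{2\pi}\sum_c\int i\langle u_c,\partial_ku_c\rangle\,dk-\frac n4-\frac r2 .
\]
\end{definition}

Frames exist. Near each Fermi point, choose smooth orthonormal bases for the crossing band and for the sum of the bands below it. Between consecutive Fermi points, interpolate within $\Ran P$, which is possible since the unitary group is connected. The basis vectors join up into arcs and closed strands. A closed strand which covers $\T$ $d$ times spans a trivial bundle of rank $d$, and we replace it by $d$ loops. If there is no Fermi point, we trivialize $\Ran P$.

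\begin{proposition}\label{sumrule}
Let $E$ be regular and let $u$ be a frame. Then $Q$ is a smooth function near $E$, and
\[
Q(E)\equiv\frac1{2\pi}\arg\det S_u-\beta(u)\pmod\Z .
\]
\end{proposition}

\begin{proof}
Let $E=0$ and let $\epsilon>0$ be small. We build a substitute for the eigenfunction transform of $H^\#$ which is exact at energies in $[-\epsilon,\epsilon]$.

\emph{Step 1: the transform.} Extend the arcs slightly beyond their ends, as orthonormal eigenvectors of the same bands. Parametrize them by $k=k_c(p)$, $|p|\le1+\epsilon$, with $k_c'>0$, in such a way that the band energy is $|p|-1$ for $|p|\ge1-2\epsilon$. Let $e(p)$ be the map on $\C^n$ whose columns are the sequences $k_c'(p)^{1/2}e^{ik_c(p)x}u_c(k_c(p))$.

Choose a smooth Hermitian matrix $Y(p)$ on $[0,1+\epsilon]$ which vanishes near $0$ and for which $S(p):=e^{iY(p)}$ is the reflection matrix at energy $p-1$ when $p\ge1-2\epsilon$. Put
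\[
\psi(p)=\Pi\bigl(e(-p)+e(p)S(p)\bigr)+\rho(p).
\]
Here $\rho(p)$ is the remainder from Lemma~\ref{asym}, multiplied by a real cutoff which equals $1$ for $p\ge1-\epsilon$ and $0$ for $p\le1-2\epsilon$. Thus $H^\#\psi(p)=(p-1)\psi(p)$ for $p\ge1-\epsilon$. Define a bounded operator from $L^2([0,1+\epsilon];\C^n)\oplus\ell^2(\Z_{\ge0};\C^r)$ to $\ell^2$ by
\[
\Psi(h,g)=\frac1{\sqrt{2\pi}}\int\psi(p)h(p)\,dp+\sum_{c>n}\Pi u_c\Pi g_c .
\]
Let $f$ be a smooth real function with $f(-\epsilon)=1$, $f(\epsilon)=0$ and $f'$ supported in $(-\epsilon,\epsilon)$. Let $\tilde f$ be $f(|p|-1)$ on the arcs and $1$ on the loops.

\emph{Step 2: two traces.} We claim that $\Psi^*\Psi-1$ and $\Psi\tilde f\Psi^*-\Pi f(H)\Pi$ are trace class, and that
\begin{multline}\label{twotraces}
\Tr^\#(\Psi\tilde f\Psi^*)-\Tr\tilde f(\Psi^*\Psi-1)\\
=\frac1{2\pi}\int_0^{1+\epsilon}\tilde f\tr Y'\,dp-\frac1{2\pi}\sum_c\int\tilde f\,i\langle u_c,du_c\rangle+\frac n4+\frac r2 .
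\end{multline}
The term $\rho$ changes $\Psi$ by a trace class operator. By cyclicity this does not affect the left side, so we omit $\rho$ in this step.

Consider a loop $u_c=\sum_j\hat u_je^{-ijk}$. Its contributions to the two traces are $\frac12-\sum_{j>0}j|\hat u_j|^2$ and $\sum_{j<0}j|\hat u_j|^2$. Their difference is $\frac12-\frac1{2\pi}\int i\langle u_c,du_c\rangle$, as required. The commutator $[\Pi,u_c]$ is trace class. By orthogonality, so are the blocks of $\Psi^*\Psi-1$ which involve a loop.

For the arcs, the computation \eqref{gram} gives the distributional kernel
\[
\Gamma(p',p):=e(p')^*\Pi e(p)=\frac i{p-p'+i0}+K(p',p).
\]
Here $K$ is smooth, because distinct frame vectors over the same point of $\T$ are orthogonal, and its diagonal is given by \eqref{diag}. The kernel of $2\pi(\Psi^*\Psi-1)$ on the arcs is therefore
\[
i\,\frac{S(p')^*S(p)-1}{p-p'}+i\,\frac{S(p)-S(p')^*}{p+p'}
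\]
plus four smooth terms containing $K$. It is smooth on the closed square, since $S$ is unitary and equals $1$ near $0$. So the operator is trace class. Put $X(p)=2\re\tr(\Gamma(-p,p)S(p))$ for $p>0$. The contribution of the arcs to the second trace in \eqref{twotraces} is
\begin{equation}\label{second}
\frac1{2\pi}\int_0^{1+\epsilon}\tilde f\,\bigl(-\tr Y'+\tr K(p,p)+\tr K(-p,-p)+X(p)\bigr)\,dp .
\end{equation}

Set $S(-p)=S(p)^*$. The contribution of the arcs to the kernel of $\Psi\tilde f\Psi^*$ is
\[
\frac1{2\pi}\int_{-1-\epsilon}^{1+\epsilon}\tilde f\,e(p)_xe(p)_y^*\,dp+\frac1{2\pi}\int_{-1-\epsilon}^{1+\epsilon}\tilde f\,e(p)_xS(p)e(-p)_y^*\,dp .
\]
The first term and the symbols $u_cu_c^*$ of the loops add up to $f(H)$. In the second term, the derivative of each phase $k_{c'}(p)x-k_c(-p)y$ is bounded below by a positive multiple of $x+y$. So this term decays faster than any power of $x+y$, and it is trace class on $\ell^2$.

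We compute its trace by Abel summation. This replaces the denominators $1-e^{i\theta}$ in $X(p)$ by $1-se^{i\theta}$, with $s\uparrow1$. Away from $p=0$ the numerators vanish with $1-e^{i\theta}$, and dominated convergence applies. Near $p=0$ we have $S=1$. For the arc $c$, the angle is $\theta=k_c(p)-k_c(-p)$ and the numerator is $k_c'(0)+O(p)$. The function $2\re(1-se^{i\theta})^{-1}-1$ is the Poisson kernel, whose mass $\pi$ on $\theta>0$ concentrates at $0$. So each arc contributes an additional $\frac1{2\pi}\cdot\frac\pi2=\frac14$. The contribution of the arcs to the first trace in \eqref{twotraces} is thus
\[
\frac1{2\pi}\int_0^{1+\epsilon}\tilde fX\,dp+\frac n4+\frac1{4\pi}\sum_{c\le n}\int_{-1-\epsilon}^{1+\epsilon}\tilde fk_c'\,dp .
\]
Subtracting \eqref{second} and using \eqref{diag}, we obtain \eqref{twotraces}.

\emph{Step 3: an index.} Let $W$ be the restriction of $\Psi$ to $L^2([1-\epsilon,1+\epsilon];\C^n)$, and let $\Psi_1$ be its restriction to the orthogonal complement. We have $H^\#W=W(p-1)$. The compact operator $W^*W-1$ therefore commutes with multiplication by $p$, and so it is zero. Let $H_1$ be the part of $H^\#$ in $(\Ran W)^\perp$, and extend functions of $H_1$ by zero. Then
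\[
f(H^\#)-\Psi\tilde f\Psi^*=f(H_1)-\Psi_1\Psi_1^* ,
\]
and this operator is trace class by Step 2. Taking differences of two choices of $f$, we see that the spectrum of $H_1$ in $(-\epsilon,\epsilon)$ is discrete. It is empty, because these energies are regular. Hence $f(H_1)$ is a projection $P'$ which does not depend on $f$.

Let $P''$ be the projection onto $\Ran\Psi_1$. The polar decomposition of $\Psi_1$ gives
\[
\Tr(\Psi_1\Psi_1^*-P'')=\Tr(\Psi_1^*\Psi_1-1)+\dim\Ker\Psi_1 ,
\]
and $\Tr(\Psi_1^*\Psi_1-1)=\Tr\tilde f(\Psi^*\Psi-1)$. So $\Tr^\#f(H^\#)$ equals \eqref{twotraces} plus $\nu:=\Tr(P'-P'')-\dim\Ker\Psi_1$. By the trace formula for a pair of projections \cite{ASS},
\begin{equation}\label{nu}
\nu=\dim\Ker(P'-P''-1)-\dim\Ker(P'-P''+1)-\dim\Ker\Psi_1\in\Z .
\end{equation}
Finally $\Tr^\#f(H^\#)=-\langle Q,f'\rangle$. The right side of \eqref{twotraces} equals $-\int f'(E)\,Q_0(E)\,dE$, where $Q_0(E)$ is the same expression with $\tilde f$ replaced on the arcs by the indicator function of $|p|\le1+E$. Thus $Q=\nu+Q_0$ on $(-\epsilon,\epsilon)$, and $Q_0(0)=\frac1{2\pi}\tr Y(1)-\beta(u)$.
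\end{proof}

\section{Proof of the bulk-edge correspondence}\label{sec:6}

We write $Q(E,t)$ and $\tau(z,t)$ for the quantities of Sect.~\ref{sec:5} attached to $H^\#(t)$. We compute first the derivative of $Q$ in $t$ and then its jumps.

\subsection{Bulk index and the derivative of $Q$}

\begin{proposition}\label{derivative}
Near a regular point $(\mu,t_0)$, the function $t\mapsto Q(\mu,t)\in\R/\Z$ is smooth, and
\[
2\pi\,\partial_tQ(\mu,t)=\int_\T\Omega_\mu(k,t)\,dk-\tr\bigl(iS^{-1}\nabla_tS\bigr).
\]
\end{proposition}

\begin{proof}
Take a frame at $t_0$ with slightly extended arcs. Away from the Fermi points consider the projection $P$. Near a Fermi point consider the projections onto the crossing band, the bands below it and the bands above it. Locally in $k$ there is a smooth anti-Hermitian matrix $N(k,t)$ with $\partial_t\tilde P=[N,\tilde P]$ for each of these projections $\tilde P$ \cite[Ch.~II, \S4]{Ka}, and a partition of unity gives one on all of $\T$. Solving $\partial_tu_c=Nu_c$ yields frames which depend smoothly on $t$.

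Put $a_\pm=\sum_{c\le n}i\langle u_c,\frac d{dt}u_c\rangle$, evaluated along the ends $k_c^\pm(t)$. The definition of $\nabla_t$ gives
\[
\tr\bigl(iS^{-1}\nabla_tS\bigr)=-\frac d{dt}\arg\det S_u+a_+-a_- .
\]
The forms $d(i\langle u_c,du_c\rangle)$, summed over the frame vectors at a point, give $\Omega_\mu\,dk\wedge dt$. By Stokes' theorem,
\[
2\pi\frac d{dt}\beta(u)=-\int_\T\Omega_\mu\,dk+a_+-a_- .
\]
The assertion now follows from Proposition~\ref{sumrule}.
\end{proof}

\subsection{The jumps of $Q$ and edge index}

\begin{proposition}\label{jumps}
Let $E_0$ be admissible. For all $\mu\ne E_0$ sufficiently close to $E_0$, conditions {\rm(1)} and {\rm(2)} of Definition~\ref{edge} hold, the function $Q(\mu,\cdot)$ is piecewise absolutely continuous, and
\[
Q(\mu,t+0)-Q(\mu,t-0)=-m(\mu,t)\sgn v(\mu,t),
\]
where the right side is zero if $m(\mu,t)=0$. Moreover $Q$ is a continuous function near $(\mu,0)$ and near $(\mu,\pi)$.
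\end{proposition}

The proof rests on the fact that $\tau$ is locally algebraic, which lets us avoid any classification of band crossings. Fix $t_0\in\T$. Let $U\subset\C^2$ be a small bidisc centered at $(E_0,t_0)$, and let $\OO(U)$ be its ring of holomorphic functions. For a large constant $C$, the operators $H(t)-z$ and $H^\#(t)-z$ have negative definite imaginary part on the convex set
\[
U_+=\{(z,t)\in U:\im z>C|\im t|\}.
\]
So $\tau$ is holomorphic on $U_+$.

We also introduce a non-zero polynomial $q(\eta)$ over $\OO(U)$, where $\eta=e^{ik}$. For finite range, it is $\det(H(k,t)-z)$ times a power of $\eta$. Otherwise we choose $\delta$ as in Lemma~\ref{asym} and use the Weierstrass preparation theorem to write this determinant, on $|\im k|\le\delta$, as a unit times a monic polynomial $q$. In that case we take $U$ so small that the roots satisfy $|\im k|<\delta/4$.

\begin{lemma}\label{algebraic}
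There is a non-zero polynomial $q_1$ over $\OO(U)$ such that $q_1(\tau)=0$ on $U_+$.
\end{lemma}

\begin{proof}
Choose a point of $U_+$ near which the distinct roots $\eta_j$ of $q$ are holomorphic. Let $\K$ be the field of meromorphic germs at this point which is generated by $\OO(U)$ and the $\eta_j$. It is algebraic over the fraction field of $\OO(U)$. By the identity theorem it suffices to show that $\tau\in\K$.

Let $\chi$ be multiplication by $e^{-2\delta|x|}$ or, for finite range, by the indicator function of a large interval. We can write
\[
H^\#\oplus(1-\Pi)H(1-\Pi)=H+\chi D_1\chi ,
\]
with $D_1$ trace class and holomorphic in $t$. Put $M=\chi G\chi$ and $M'=\chi G\Pi G\chi$. The resolvent identity gives
\begin{equation}\label{fredholm}
\begin{split}
\tau-\tfrac12\tr G(0,0)&=-\Tr\bigl((1+D_1M)^{-1}D_1M'\bigr)\\
&=-\frac{d}{ds}\Big|_{s=0}\log\det\bigl(1+D_1(M+sM')\bigr).
\end{split}
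\end{equation}

For finite range, the residue theorem shows that $G(x,y)$ has entries in $\K$. For $x-y$ large and of either sign, it is a finite sum of decaying terms $c\,(x-y)^l\eta_j^{x-y}$, with matrices $c$ over $\K$. Summing geometric series, we see that $M$ and $M'$ are finite matrices over $\K$. So $\tau\in\K$.

In the other case write $G=G_\pm+F_\pm$, where $G_\pm$ is given by \eqref{Gpm} and is holomorphic on all of $U$. By Weierstrass division, $(H(k,t)-z)^{-1}$ is the sum of a holomorphic function on the strip and of $q^{-1}$ times a polynomial over $\OO(U)$. So $F_\pm(x,y)$ is a finite sum of terms $c\,(x-y)^l\eta_j^{x-y}$ with $c$ over $\K$ and $|\eta_j|^{\pm1}<1$. In particular $G(0,0)$ has entries in $\K$.

Let $\varphi_h$ be the solutions, with standard initial values, of the scalar recurrence whose characteristic polynomial is $q$. They are holomorphic on $U$ and are $O(e^{\delta|x|/2})$. Each of the kernels $F_+$, $F_-$ and $F_-\Pi F_+$ has entries in $\K$ and satisfies this recurrence in $x$ and in $-y$. So each is a finite combination of the products $\varphi_h(x)\varphi_{h'}(-y)$ with coefficients over $\K$. Now
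\[
M=\chi(G_++F_+)\chi,\qquad M'=\chi(G_-+F_-)\Pi(G_++F_+)\chi .
\]
By the bound in \eqref{Gpm}, the sums over the middle variable which involve $G_\pm$ converge on all of $U$. Hence each of $M$ and $M'$ is a bounded operator holomorphic on $U$, plus a finite $\K$-linear combination of operators of rank at most one which are holomorphic on $U$. The determinant in \eqref{fredholm} is a polynomial in the coefficients of these combinations, and its own coefficients are holomorphic in $(z,t,s)\in U\times\C$. Thus $\tau\in\K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{jumps}]
Take $q_1$ irreducible over the fraction field. Let $\Delta\in\OO(U)\setminus\{0\}$ be the product of the leading coefficient of $q$ with the leading coefficients and discriminants of $q_1$ and of the square-free part of $q$, denominators being cleared. Off the curve $\{\Delta=0\}$, the distinct roots of $q$ and of $q_1$ are locally holomorphic.

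Shrink $U$ so that, away from the center, the following hold. The branches of $\{\Delta=0\}$ are smooth and disjoint. On each branch other than the lines $z=E_0$ and $t=t_0$, none of $dz$, $dt$ and $t-t_0$ vanishes. The set of real points of $\{\Delta=0\}$ has no isolated point; this can be arranged because a real analytic set has locally finitely many components. Now let $(\mu,t_1)\in U$ be real with $\mu\ne E_0$. There are three cases.

\emph{Case 1: $\Delta(\mu,t_1)\ne0$.} Then $\tau$ continues holomorphically to a neighborhood of this point. So $Q$ is real analytic there by \eqref{stieltjes}, and $m=0$ by Proposition~\ref{atom}. Near a Fermi point, the zero set of $\det(H(k,t)-z)$ is a graph $k=\kappa(z,t)$. A Rellich branch satisfies $k=\kappa(\lambda(k),t_1)$, whence $\partial_z\kappa\cdot\lambda'=1$. So the graph can be solved for $z$, and it consists of a single eigenvalue with $\partial_k\lambda\ne0$. All $n_a$ equal $1$, so $\dim\Ker(H^\#(t_1)-\mu)=m=0$. Thus the point is regular.

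\emph{Case 2: the curve is locally $t=t_1$.} The roots of $q_1$ form a finite covering of the complement of this line. So for real $t$ on either side of $t_1$ there is a convergent Puiseux expansion
\[
\tau(z,t)=\sum_{j\ge j_0}c^\pm_j(z)\,|t-t_1|^{j/d},
\]
with $c_j^\pm$ holomorphic on a full disc around $\mu$. For $\im z>0$ the function $\tau$ is continuous in $t$. Hence $c_j^\pm=0$ for $j<0$, and $c_0^+=c_0^-=\tau(\cdot,t_1)$. It follows that $m=0$ nearby, that $Q$ is continuous, and that $Q(\mu,\cdot)$ is absolutely continuous near $t_1$.

\emph{Case 3: the curve is locally $z=\omega(t)$, with $\omega'\ne0$.} The real point $(\mu,t_1)$ is not isolated, so $\omega$ is real on the real axis. For $\im z>0$ and real $t$ we now have
\[
\tau(z,t)=\sum_{j\ge j_0}c_j(t)\,(z-\omega(t))^{j/d},
\]
with $c_j$ holomorphic. By Proposition~\ref{atom}, $c_j=0$ for $j<-d$, and $-c_{-d}(t)$ is the real number $m(\omega(t),t)$. Off the curve $m$ vanishes by Case 1. This proves condition (2) of Definition~\ref{edge}. Integrating the series in \eqref{stieltjes}, we obtain
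\[
Q(\mu,t)=-m(\omega(t),t)\,\mathbf 1_{\{\omega(t)>\mu\}}+\im\Phi\bigl((\mu+i0-\omega(t))^{1/d},t\bigr),
\]
where $\Phi$ is holomorphic. The last term is absolutely continuous in $t$, and the first has the stated jump.

Finally cover $\{E_0\}\times\T$ by finitely many such bidiscs, including two centered at $t_0=0$ and $t_0=\pi$. For $\mu\neq E_0$ near $E_0$ they cover $\{\mu\}\times\T$. Points in Cases 2 and 3 are isolated on this circle, so there are finitely many of them. Case 3 does not occur at $t=0,\pi$ in the two bidiscs centered there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Ex$ be the set of admissible $\mu$ for which the conclusion of Proposition~\ref{jumps} fails. It has no admissible accumulation point. It is bounded, so it is finite when every energy is admissible.

Let $\mu\notin\Ex$ be admissible. Proposition~\ref{derivative} and Lemma~\ref{integrable} show that $\tr(iS^{-1}\nabla_tS)$ is integrable, so the edge index is defined. The total change of $Q(\mu,\cdot)$ around $\T$ is zero. By Propositions~\ref{derivative} and \ref{jumps},
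\[
0=\int_\T\partial_tQ(\mu,t)\,dt-\sum_tm(\mu,t)\sgn v(\mu,t)=\I_\Bulk(\mu)-\I_\Edge(\mu).
\]
The second assertion follows from the left continuity of $\I_\Bulk$.
\end{proof}

\section{Type AII: 2d metals}\label{sec:7}

\subsection{Setup, bulk index, edge index and bulk-edge correspondence}
Let $\Theta$ be an anti-unitary map on $V$ with $\Theta^2=-1$, acting on sequences site by site. In addition to the setup of Sect.~\ref{sec:3}, we assume
\[
\Theta H(k,t)\Theta^{-1}=H(-k,-t),\qquad\Theta B(t)\Theta^{-1}=B(-t).
\]
Let $t\in\{0,\pi\}$ and let $\mu$ be regular for the half-line operator $H^\#(t)$. A \emph{Kramers frame} is a frame whose arcs and loops come in pairs $(c,\bar c)$ with $u_{\bar c}(k)=\Theta u_c(-k)$. Let $\theta$ be the anti-unitary map on $\C^n$, and likewise on $\C^r$, which sends the basis vector $c$ to $\bar c$, and $\bar c$ to minus $c$.

\begin{lemma}\label{kramers}
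Kramers frames exist. For such a frame, $S_u=e^{iY}$ with a Hermitian matrix $Y$ which commutes with $\theta$. The class
\[
\vartheta(u):=\frac1{2\pi}\tr Y\in\R/2\Z
\]
does not depend on the choice of $Y$.
\end{lemma}

\begin{proof}
The points $k=0,\pi$ are not Fermi points, since the crossing band would be even about them and would have zero velocity. Near them, parallel transport of a basis of Kramers pairs gives bases of $\Ran P$ which consist of pairs $u(k)$, $\Theta u(-k)$. Carry out the construction after Definition~\ref{frame} on $[0,\pi]$, starting and ending with these bases, and reflect it by $\Theta$.

The complex lines spanned by the vectors join up into strands, and $\Theta$ permutes the strands. If $\Theta$ preserved a strand, it would reverse its orientation and fix a point of it. It would then preserve a complex line, which contradicts $\Theta^2=-1$. So the strands come in pairs. On one strand of each pair we choose an arc or loops as before, and on the other we take their images under $\Theta$.

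The map $\Theta$ preserves the space of solutions and exchanges $\F_-$ and $\F_+$. Hence $(\theta S_uh,\theta h)$ lies in the graph of $S_u$ for every $h$, that is, $\theta S_u\theta^{-1}=S_u^{-1}$. So $\theta$ preserves each eigenspace of $S_u$, and any branch of $-i\log S_u$ may be taken as $Y$. The eigenvalues of every permitted $Y$ have even multiplicity, so $\tr Y$ is determined modulo $4\pi$.
\end{proof}

Fix Kramers frames $u^0$ and $u^\pi$ at $t=0$ and $t=\pi$. They involve only the bulk Hamiltonian.

\begin{definition}[Bulk index and edge index]
We define two elements of $\R/2\Z$ by
\begin{align*}
\I^\AII_\Bulk(\mu)&:=\frac1{2\pi}\int_0^\pi\!\!\int_\T\Omega_\mu\,dk\,dt+\beta(u^\pi)-\beta(u^0),\\
\I^\AII_\Edge(\mu)&:=\sum_{0<t<\pi}m(\mu,t)\sgn v(\mu,t)+\frac1{2\pi}\int_0^\pi\tr\bigl(iS^{-1}\nabla_tS\bigr)\,dt\\
&\qquad+\vartheta(u^\pi)-\vartheta(u^0).
\end{align*}
\end{definition}

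\begin{theorem}[Bulk-edge correspondence without a gap, type AII]\label{mainAII}
There is a set $\Ex'\subset\R$ without admissible accumulation points, and finite if the system has finite range, such that for every admissible $\mu\notin\Ex'$ and every choice of Kramers frames both indices are defined and
\[
\I^\AII_\Bulk(\mu)=\I^\AII_\Edge(\mu)\quad\text{in }\R/2\Z .
\]
\end{theorem}

\begin{remark}
In a gap, $\I^\AII_\Bulk$ is the formula of Fu--Kane \cite{FK} for the Kane--Mele invariant, and $\I^\AII_\Edge$ is the parity of the number of Kramers pairs of edge states. So the theorem reduces to the correspondence for periodic systems in \cite{GP,Hay}. In a metal, a change of frames shifts both indices by the same amount, which does not depend on $B$. If the Fermi curve avoids the lines $t=0$ and $t=\pi$, the terms $\vartheta$ are absent and neither index depends on the frames.
\end{remark}

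\subsection{Proof of the bulk-edge correspondence}

\begin{proposition}\label{sumruleAII}
Let $t\in\{0,\pi\}$, let $\mu$ be regular for $H^\#(t)$, and let $u$ be a Kramers frame. Then
\[
Q(\mu,t)\equiv\vartheta(u)-\beta(u)\pmod{2\Z}.
\]
\end{proposition}

\begin{proof}
We make the choices in the proof of Proposition~\ref{sumrule} symmetrically. Extend the arcs in pairs, take $k_{\bar c}(p)=-k_c(-p)$, and take $Y(p)$ commuting with $\theta$, which Lemma~\ref{kramers} allows. Then $\Theta e(p)=e(-p)\theta$ and $S(p)\theta S(p)=\theta$. It follows that
\[
\Theta\psi(p)=\psi(p)\,\theta S(p),\qquad(\theta S(p))^2=-1 .
\]
For the remainder $\rho$ we use here that a solution at a regular energy is determined by its asymptotics.

So $\Psi$ intertwines $\Theta$ with the anti-unitary map $\theta S(p)\oplus\theta$, whose square is $-1$ and which preserves the domain of $\Psi_1$. Hence $P'$ and $P''$ commute with $\Theta$. Each of the three spaces in \eqref{nu} therefore carries an anti-unitary map with square $-1$, and has even dimension. Thus $\nu$ is even.
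\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainAII}]
Let $\Ex'$ consist of $\Ex$ and of the admissible energies which are not regular for $H^\#(0)$ or for $H^\#(\pi)$. Proposition~\ref{jumps}, applied to these two operators as constant families, shows that $\Ex'$ has the stated properties. For admissible $\mu\notin\Ex'$, Propositions~\ref{derivative} and \ref{jumps} give
\begin{multline*}
Q(\mu,\pi)-Q(\mu,0)=\frac1{2\pi}\int_0^\pi\!\!\int_\T\Omega_\mu\,dk\,dt\\
-\frac1{2\pi}\int_0^\pi\tr\bigl(iS^{-1}\nabla_tS\bigr)\,dt-\sum_{0<t<\pi}m(\mu,t)\sgn v(\mu,t).
\end{multline*}
Substituting Proposition~\ref{sumruleAII} on the left side proves the theorem.
\end{proof}

\end{document}
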